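\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\newcommand{\qz}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title{The Generalized Degrees of Freedom of the Symmetric Two-Hop Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fully connected Gaussian two-hop interference channel, or $2\times2\times2$ network, is studied. Its sum generalized degrees of freedom (GDoF) is determined in closed form for symmetric hops with arbitrary direct and cross link strengths. The converse consists of two infinite families of upper bounds, obtained by gluing copies of the network into a chain. Achievability rests on layered interference neutralization, in which the relays compute and forward sums of lattice symbols. It turns out that the loss caused by interference is governed by a layer-by-layer mismatch between the hops. Unlike the W-curve of the one-hop channel, the GDoF has infinitely many linear pieces and unbounded slopes.
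\end{abstract}

\section{Introduction}
In a multi-hop network, an interfering signal can reach a receiver along several paths, and relays can make these paths cancel. The basic model for this effect is the two-hop interference channel (IC), with two sources, two relays and two destinations. For a single hop, the dependence of capacity on the link strengths is described by the generalized degrees of freedom (GDoF) of Etkin \textit{et al.} \cite{ETW}. To our knowledge, the corresponding problem for two fully connected hops has remained open, even when each hop is symmetric.

Mohajer \textit{et al.} \cite{Mohajer08,Mohajer11} posed the problem of approximating the capacity of this network. They introduced interference neutralization and solved the ZZ and ZS networks, in which one link of each hop is absent. Achievable rates for symmetric hops were studied in \cite{CaoChen}. Gou \textit{et al.} \cite{Gou} showed that the cut-set bound of two degrees of freedom is achievable for almost all coefficients, and \cite{Shomorony} extended this to more users. These two results concern links which all have the same strength exponent. Sun \textit{et al.} \cite{RankMatching} showed that multi-antenna networks lose degrees of freedom when the ranks of the two hops do not match. Wang and Jafar \cite{WangJafar} found the sum GDoF for identical symmetric hops when the transmitters know the channel only to finite precision.

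The goal of this work is the sum GDoF under perfect channel knowledge for all four strength exponents of the symmetric network. Each hop may have weak or strong interference. We find that cut-set bounds and the analogue of rank matching do not suffice, and that no finite family of linear bounds does.

Our achievability scheme resembles the layered cooperative interference neutralization which Gherekhloo \textit{et al.} \cite{GCS} developed for the interference relay channel. There, a message is split into lattice layers. The relay successively computes the sum in each layer \cite{NazerGastpar}, and sends it with reversed sign at the level of the interference. In our network there is no source-destination link, so each relay has to neutralize the other. Moreover, the layers of the two hops differ in width and in number. We therefore arrange the layers in chains and optimize where the chains are cut. What cannot be neutralized is decoded as a common message \cite{HK}.

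For the converse, we glue conditionally independent copies of the network. Such copies appear in \cite{ZhangYeung,TelatarTse}, and replicated networks appear in \cite{Replication}. Our chain has arbitrary length, and each further copy probes one layer deeper into both hops.

Section~\ref{sec:model} gives the model and Section~\ref{sec:main} states the result. The upper bounds are proved in Section~\ref{sec:upper} and the scheme is given in Section~\ref{sec:scheme}. Section~\ref{sec:discussion} interprets the result, and Section~\ref{sec:conclusion} concludes.

\section{Model Definition}\label{sec:model}
We write $(x)^+=\max\{x,0\}$, and $\bar\jmath=3-j$ for $j\in\{1,2\}$. For a sequence $(e_k)$ and an index set $J$, let $e(J)=\sum_{k\in J}e_k$.

\subsection{System Model}
Let $Q=\sqrt P$. In hop $i$, the two direct links have amplitude gains $Q^{\alpha_i}$ and the two cross links have amplitude gains $Q^{\beta_i}$, where $\alpha_i,\beta_i\ge0$. Each of the eight gains is multiplied by its own fixed nonzero real coefficient. All nodes know the channel. Put
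\begin{equation}
n=\max\{\alpha_1,\beta_1\},\quad a=|\alpha_1-\beta_1|,\quad m=\max\{\alpha_2,\beta_2\},\quad b=|\alpha_2-\beta_2|,
\end{equation}
and assume $n,m>0$. We label the relays so that the stronger link of source $j$ leads to relay $j$. After scaling, the relays and the destinations receive
\begin{align}
V_j&=h_{jj}X_j+h_{j\bar\jmath}Q^{-a}X_{\bar\jmath}+Q^{-n}Z_j,\label{eq:hop1}\\
Y_{\pi(j)}&=h'_{jj}U_j+h'_{j\bar\jmath}Q^{-b}U_{\bar\jmath}+Q^{-m}Z'_j.\label{eq:hop2}
\end{align}
The source inputs $X_j$ and the relay inputs $U_j$ have average power at most one. The noises are i.i.d.\ $\mathcal N(0,1)$. If the interference is weak in both hops or strong in both hops, then $\pi(j)=j$ and we call the network \emph{straight}. Otherwise $\pi(j)=\bar\jmath$ and we call it \emph{crossed}. If $ab=0$, either description may be used.

Source $j$ encodes an independent uniform message $W_j$ of rate $R_j$ into $N$ symbols for destination $j$. The relays are full-duplex, and each relay input is a function of that relay's past outputs. With $C_\Sigma$ the sum capacity under vanishing average error probability, the GDoF is
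\begin{equation}
d=\lim_{P\to\infty}\frac{C_\Sigma}{\frac12\log P}.
\end{equation}
Our upper bounds apply to the limit superior and our lower bound to the limit inferior.

\section{Summary of the Main Result}\label{sec:main}
Cut the $n$ signal levels of the first hop into layers of width $a$, and the $m$ levels of the second hop into layers of width $b$. That is, let
\begin{equation}
A_k=\min\{n,ka\},\quad a_k=A_k-A_{k-1},\quad B_k=\min\{m,kb\},\quad b_k=B_k-B_{k-1}.
\end{equation}
For integers $t\ge1$, define
\begin{align}
\text{straight:}\quad&\delta=\max_{k\ge1}|a_k-b_k|,&\Gamma_t&=\max\{A_t+B_{2t}-B_t,\;B_t+A_{2t}-A_t\},\\
\text{crossed:}\quad&\delta=\max\{a,b\},&\Gamma_t&=A_t+B_t.
\end{align}
The new upper bounds are collected in the first lemma.

\begin{lemma}\label{lem:new}
For all nonzero channel coefficients and every $t\ge1$,
\begin{align}
d&\le n+m-\delta,\label{eq:b1}\\
d&\le\frac{2\,(t(n+m)-\Gamma_t)}{2t-1}.\label{eq:b2}
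\end{align}
\end{lemma}
The proof is in Section~\ref{sec:upper}. The first members of these families have precedents. The term $k=1$ in $\delta$ is the counterpart of rank matching \cite{RankMatching}, and \eqref{eq:b2} with $t=1$ is a cut-set bound in the crossed case. We also need the known bound from the cuts around the individual sources and destinations \cite{CoverThomas}.

\begin{lemma}\label{lem:cut}
The GDoF satisfies $d\le2\min\{n,m\}$.
\end{lemma}

Denote the best of these bounds by
\begin{equation}\label{eq:dstar}
d^*=\min\Big\{2n,\;2m,\;n+m-\delta,\;\inf_{t\ge1}\frac{2\,(t(n+m)-\Gamma_t)}{2t-1}\Big\}.
\end{equation}
The next lemma is proved in Section~\ref{sec:scheme}.

\begin{lemma}\label{lem:ach}
Each user can simultaneously achieve $d^*/2$ GDoF. This holds for all nonzero coefficients if $ab>0$, and for Lebesgue almost all coefficients if $ab=0$.
\end{lemma}

The three lemmas give the main result.

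\begin{theorem}\label{thm:main}
The GDoF of the symmetric two-hop IC is $d=d^*$, for all nonzero coefficients if $ab>0$ and for almost all coefficients if $ab=0$.
\end{theorem}

For $n=m=1$ and $a=b=0$, the theorem gives the value $2$ of \cite{Gou}. It also contains the one-hop IC. Take $\alpha_1=1$ and $\beta_1=\alpha$, and let $m=b$ be large, so that the second hop is interference-free. Then \eqref{eq:dstar} becomes $\min\{2-\alpha,2\max\{\alpha,1-\alpha\}\}$ for $\alpha<1$ and $\min\{\alpha,2\}$ for $\alpha>1$. This is the W-curve of \cite{ETW}.

\section{New Upper Bounds (Proof of Lemma \ref{lem:new})}\label{sec:upper}
Fix a large $P$ and an achievable rate pair, and put $r=(R_1+R_2)/(2\log Q)$. Take a code for which Fano's inequality gives $H(W_j|Y_j)\le N$ bits. In this section all signals are sequences of length $N$, and entropies are measured in units of $N\log Q$ bits. The symbols $\lesssim$, $\gtrsim$ and $\approx$ hide terms of $O(N)$ bits. The constants depend on the channel coefficients and on the number of copies used below, but not on $P$ or the code. Hence the hidden terms vanish as $P\to\infty$.

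\subsection{Discretization}
Let $\qz{S}{s}=\lfloor Q^sS\rfloor$, taken entrywise. Let $\Theta$ consist of the fractional parts of $Q^nV_1$ and $Q^nV_2$. A standard Gaussian variable modulo one has a bounded density, so $I(W_1,W_2;\Theta)\approx0$.

Let $\hat Y_j$ be the noiseless part of $Y_j$, rounded down to a multiple of $Q^{-m}$. The entries of $Q^m(Y_j-\hat Y_j)$ have second moment at most $2$, so $I(W_j;Y_j|\hat Y_j)\le N/2$ bits. Hence $H(W_j|\hat Y_j)\approx0$. From now on we write $Y_j$ for $\hat Y_j$, and \emph{all entropies are conditioned on $\Theta$}.

We say that $K$ \emph{determines} $K'$ if $H(K'|K)\approx0$. We say that $K$ \emph{gives $S$ to precision $s$} if $S=\psi(K,\Theta)+O(Q^{-s})$ for some function $\psi$, where $O(\cdot)$ bounds the root mean square per entry. In that case
\begin{equation}\label{eq:prec}
H(\qz{S}{s'}\,|K)\lesssim(s'-s)^+,
\end{equation}
because an integer sequence with mean square $\sigma^2$ per entry has entropy at most $\frac N2\log(2\pi e(\sigma^2+\frac1{12}))$ bits. By the power constraints, every signal is known to precision $0$ without any observation.

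Define the \emph{relay variables} $G_j=\qz{V_j}{n}$ and the \emph{user variables} $E_j=(W_j,Y_j)$. Given $\Theta$, both $V_j$ and $U_j$ are functions of $G_j$. We use the following facts.
\begin{enumerate}
\item[(F1)] $Y_j$ determines $E_j$. Moreover, $H(G_j)\lesssim n$ and $H(E_j)\lesssim m$ by \eqref{eq:prec}.
\item[(F2)] Anything that gives $X_1$ and $X_2$ to precision $n$ determines $(G_1,G_2)$, hence $(Y_1,Y_2)$, hence $(E_1,E_2)$. In particular, $H(E_1,E_2)\approx H(E_1,E_2,G_1,G_2)\approx2r$.
\item[(F3)] $(W_{\bar\jmath},G_j)$ determines $(E_1,E_2)$. This follows from \eqref{eq:hop1} and (F2).
\end{enumerate}

\subsection{A chain of copies}
Conditionally on $\Theta$, we build a chain $E^0,G^1,E^1,G^2,E^2,\dots$ in which the two users alternate. Draw $E^0$ from the law of one of the user variables. If $E^{i-1}$ belongs to user $\bar\jmath$, draw $(G^i,E^i)$ from the law of $(G_j,E_j)$ given $E_{\bar\jmath}=E^{i-1}$, independently of the earlier part of the chain. Each triple $(E^{i-1},G^i,E^i)$ is thus a copy of the corresponding triple in the network.

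Let $W^i,X^i,Y^i$ be the message and signals belonging to $E^i$, and let $V^i$ belong to $G^i$. Write $G^{i:k}=(G^i,\dots,G^k)$. Every entropy below is averaged over the two choices of the initial user, which makes it invariant under shifts of the chain.

Solving \eqref{eq:hop1} for $X_j$, and eliminating $U_{\bar\jmath}$ from the two equations \eqref{eq:hop2}, gives
\begin{align}
X^i&=\psi_i(G^i,\Theta)+\theta_iQ^{-a}X^{i-1}+O(Q^{-n}),\label{eq:recX}\\
Y^i&=\psi'_i(G^i,\Theta)+\theta'_iQ^{-b}Y^{i-1}+O(Q^{-m})\qquad\text{(straight)},\label{eq:recY}
\end{align}
with nonzero constants $\theta_i,\theta'_i$. In the crossed case, \eqref{eq:recY} holds with $Y^i$ and $Y^{i-1}$ interchanged. Iterating these relations gives two more facts.
\begin{enumerate}
\item[(F4)] $G^{1:k}$ gives $X^k$ to precision $A_k$. It gives $Y^k$ (straight) or $Y^0$ (crossed) to precision $B_k$.
\item[(F5)] $(G^{1:k},E^k)$ gives $X^0$ to precision $n-A_k$. In the straight case it gives $Y^0$ to precision $m-B_k$.
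\end{enumerate}

Put $H_G=H(G^i)$, $H_E=H(E^i)$ and $\hat\rho=H_G+H_E-2r$. By (F1), $\hat\rho\lesssim n+m-2r$. By the Markov property and (F2), the segment $\Omega^k=(E^0,G^1,\dots,G^k,E^k)$ has entropy
\begin{equation}\label{eq:chain}
H(\Omega^k)\approx2kr-(k-1)H_E.
\end{equation}
Define $\eta_k=H(\Omega^k|G^{1:k},E^k)$. Then \eqref{eq:chain} gives
\begin{equation}\label{eq:tau}
\tau_k:=kH_G+H_E-H(G^{1:k},E^k)\approx k\hat\rho+\eta_k.
\end{equation}
Shift invariance gives $\tau_k-\tau_{k-1}=I(G^1;G^{2:k},E^k)$. The Markov property gives $\eta_k-\eta_{k-1}=H(E^{k-1}|G^{1:k},E^k)$. Therefore
\begin{equation}\label{eq:key}
I(G^1;G^{2:k},E^k)\approx\hat\rho+H(E^{k-1}|G^{1:k},E^k).
\end{equation}

Finally, let $0\le s\le A_t$ and $\xi=\qz{X^t}{s}$. By \eqref{eq:hop1} and (F4), $(G^{1:t-1},\xi)$ gives $V^t$ to precision $\min\{s,a+A_{t-1},n\}=s$. Hence
\begin{equation}\label{eq:last}
H(G^t|G^{1:t-1})\lesssim H(\xi)+n-s.
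\end{equation}

\subsection{The straight network}
We first bound the last term of \eqref{eq:key}. By (F4) and (F5), the conditioning gives $X^{k-1}$ to precision $\max\{A_{k-1},n-a\}=n-a_k$. Likewise it gives $Y^{k-1}$ to precision $m-b_k$. Each of $(\qz{X^{k-1}}{n},E^k)$ and $Y^{k-1}$ determines $E^{k-1}$. Thus
\begin{equation}\label{eq:up}
H(E^{k-1}|G^{1:k},E^k)\lesssim\min\{a_k,b_k\}.
\end{equation}
Next, $a_k=\min\{a,n-A_{k-1}\}$. So, by (F4) and (F5), $\qz{X^1}{a_k}$ is determined by $G^1$ and also by $(G^{2:k},E^k)$. The same holds for $\qz{Y^1}{b_k}$. The entropy of either variable is therefore a lower bound on the left side of \eqref{eq:key}. These variables give $V^1$ to precision $a_k$ and $Y^1$ to precision $b_k$, respectively. Hence
\begin{equation}\label{eq:low}
I(G^1;G^{2:k},E^k)\gtrsim\max\{H_G-n+a_k,\;H_E-m+b_k\}.
\end{equation}
Combining \eqref{eq:key}, \eqref{eq:up} and \eqref{eq:low} gives
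\[
2r\lesssim n+H_E-(a_k-b_k),\qquad 2r\lesssim H_G+m-(b_k-a_k).
\]
With (F1), this proves \eqref{eq:b1}.

For \eqref{eq:b2}, take $(s,s')=(A_t,B_{2t}-B_t)$ or $(s,s')=(A_{2t}-A_t,B_t)$. Put $\xi=\qz{X^t}{s}$ and $\upsilon=\qz{Y^t}{s'}$. Both are functions of $E^t$. Since $s\le A_t$ and $s'\le B_t$, both are determined by $G^{1:t}$. Therefore
\begin{align}
t\hat\rho+\eta_t\approx\tau_t&\overset{(a)}{\ge} I(G^t;G^{1:t-1})+I(E^t;G^{1:t})\notag\\
&\overset{(b)}{\gtrsim} H_G-(n-s)-H(\xi)+H(\xi,\upsilon)\notag\\
&\overset{(c)}{\gtrsim} \hat\rho+2r-(n+m)+s+s'-I(\xi;\upsilon).\label{eq:second}
\end{align}
Here $(a)$ uses $H(G^{1:t-1})\le(t-1)H_G$, step $(b)$ uses \eqref{eq:last}, and $(c)$ uses $H(\upsilon)\gtrsim H_E-(m-s')$.

Let $\zeta=\upsilon$ for the first choice of $(s,s')$ and $\zeta=\xi$ for the second. Let $\zeta^0$ be the corresponding function of $E^0$. In the first case $s'\le m-B_t$, and in the second $s\le n-A_t$. So $(G^{1:t},E^t)$ determines $\zeta^0$ by (F5). Also, $(W^0,G^{1:t})$ determines $\Omega^t$ by repeated use of (F3). Hence
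\[
\eta_t\lesssim H(W^0|\zeta^0)=H(W^t|\zeta).
\]
As $\xi$ is a function of $W^t$, we get $I(\xi;\upsilon)\le I(W^t;\zeta)\lesssim r-\eta_t$. When this is inserted in \eqref{eq:second}, the term $\eta_t$ cancels, and
\[
r+s+s'\lesssim n+m+(t-1)\hat\rho\lesssim t(n+m)-2(t-1)r.
\]
The two choices of $(s,s')$ prove \eqref{eq:b2}.

\subsection{The crossed network}
Now $(G^1,E^1)$ gives $Y^0$ to precision $m$, so it determines $E^0$. By (F3), $(G^1,E^0)$ determines $E^1$. Hence $I(G^1;E^1)\approx I(G^1;E^0)\approx\hat\rho$. By (F4),
\[
I(G^1;E^1)\gtrsim H(\qz{X^1}{a})\gtrsim H_G-n+a,\qquad I(G^1;E^0)\gtrsim H(\qz{Y^0}{b})\gtrsim H_E-m+b.
\]
With (F1), these give \eqref{eq:b1}.

Next, $(Y^0,G^{1:t})$ determines $\Omega^t$, so (F4) gives $H(\Omega^t|G^{1:t})\lesssim m-B_t$. We use \eqref{eq:chain}, and \eqref{eq:last} with $s=A_t$ and $H(\xi)\le r$, to obtain
\[
2tr-(t-1)H_E\lesssim H(G^{1:t})+m-B_t\lesssim(t-1)H_G+r+(n-A_t)+(m-B_t).
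\]
With (F1), this is \eqref{eq:b2}. The proof of Lemma~\ref{lem:new} is complete.

\section{Achievability Scheme (Proof of Lemma \ref{lem:ach})}\label{sec:scheme}
We first design a scheme for the linear deterministic (LD) network \cite{ADT}
\begin{equation}\label{eq:LD}
\boldsymbol v_j=\boldsymbol x_j+S\boldsymbol x_{\bar\jmath},\qquad \boldsymbol y_{\pi(j)}=\boldsymbol u_j+T\boldsymbol u_{\bar\jmath},
\end{equation}
with integers $1\le a\le n$ and $1\le b\le m$. Here $S$ shifts a vector of length $n$ down by $a$ positions, and $T$ shifts a vector of length $m$ down by $b$ positions. We work over $\mathbb Q$ and reduce modulo a large prime at the end. Using the network $K$ times amounts to multiplying $n,a,m,b$ by $K$, which we call \emph{scaling}. It multiplies $d^*$ by $K$. Section~\ref{sec:gauss} transfers the scheme to the Gaussian network.

\subsection{A toy example}
Take the straight network with $n=m=6$, $a=3$ and $b=2$. Source $j$ sends $(x_{j1},\dots,x_{j5},0)$. Each relay reorders its received levels as $(3,6,1,2,4,5)$, and relay 2 also reverses the sign. Then
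\begin{align*}
\boldsymbol u_1&=(x_{13},\;x_{23},\;x_{11},\;x_{12},\;x_{14}+x_{21},\;x_{15}+x_{22}),\\
T\boldsymbol u_2&=-(0,\;0,\;x_{23},\;x_{13},\;x_{21},\;x_{22}),\\
\boldsymbol y_1&=(x_{13},\;x_{23},\;x_{11}-x_{23},\;x_{12}-x_{13},\;x_{14},\;x_{15}).
\end{align*}
The symbols $x_{21}$ and $x_{22}$ are neutralized, and $x_{23}$ is decoded as a common symbol. By symmetry, each destination obtains its five symbols. The layer widths are $(3,3,0)$ and $(2,2,2)$, so $\delta=2$ and the sum rate $10$ meets \eqref{eq:b1}. The cut-set bound is $12$, and the term $k=1$ alone gives $11$.

\subsection{Layered interference neutralization}
In general, the relays send $\boldsymbol u_1=\varphi\boldsymbol v_1$ and $\boldsymbol u_2=-\varphi\boldsymbol v_2$ for an $m\times n$ matrix $\varphi$. Put
\begin{equation}
D=\varphi-T\varphi S,\qquad\Delta=\varphi S-T\varphi.
\end{equation}
Up to sign, destination $j$ receives $H_d\boldsymbol x_j+H_c\boldsymbol x_{\bar\jmath}$. Here $(H_d,H_c)=(D,\Delta)$ in the straight case and $(H_d,H_c)=(\Delta,D)$ in the crossed case. Signals in $\ker H_c$ are neutralized. To make this kernel large, $\varphi$ will map chains of layers $x,Sx,S^2x,\dots$ to chains $y,Ty,T^2y,\dots$. The order is kept in the straight case and reversed in the crossed case.

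Put $r=d^*/2$ and $\rho=n+m-2r$. By \eqref{eq:dstar},
\begin{equation}\label{eq:hyp}
\rho\ge|n-m|,\qquad\rho\ge\delta,\qquad\Gamma_t\le n+m-r+(t-1)\rho\quad(t\ge1).
\end{equation}
The next lemma selects the chains that will be neutralized completely.

\begin{lemma}\label{lem:profile}
There is a nonincreasing rational sequence with $0\le w_k\le\min\{a_k,b_k\}$, and with $w=0$ in the crossed case, such that $\nu=\sum_kw_k$, $e_k=a_k-w_k$ and $e'_k=b_k-w_k$ satisfy
\begin{align}
e_k,e'_k&\le\rho\quad\text{for all }k,\label{eq:p1}\\
\nu+e(J)+e'(J')&\le n+m-r+(t-1)\rho\label{eq:p2}
\end{align}
for all intervals $J,J'$ of positive integers with $|J|=|J'|=t\ge1$.
\end{lemma}
\begin{IEEEproof}
In the crossed case, both claims follow from \eqref{eq:hyp}. In the straight case, start with $w_k=\min\{a_k,b_k\}$, which satisfies \eqref{eq:p1}. Call $\rho(1_J,1_{J'})$ the \emph{corner} of the pair $(J,J')$. If $e\le\rho$ on $J$ and $e'\le\rho$ on $J'$, the $\ell_1$ distance from $(e,e')$ to this corner is
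\[
n+m+2t\rho-2\big(\nu+e(J)+e'(J')\big).
\]
Thus \eqref{eq:p2} says that this distance is at least $\rho$.

Suppose that some corner is at distance less than $\rho$. Then $e>0$ on $J$ and $e'>0$ on $J'$. Since $e_ke'_k=0$, the intervals are disjoint. The lemma is symmetric in the two hops, so assume that $J$ precedes $J'$. There are no $k\in J$ and $l\notin J$ with $e_l\ge e_k$, since these two coordinates would contribute at least $\rho$ to the distance.

For $k<\min J'$ we have $b_k=b$, so $e_k$ is nonincreasing in this range. It follows that $J=\{1,\dots,t\}$. Also $a_{t+1}<a_t$, since otherwise $e_{t+1}\ge e_t$. Hence $a_k=w_k=0$ for $k\ge t+2$. The left side of \eqref{eq:p2} is then
\[
A_t+\sum_{k\in J'}b_k+w_{t+1}1_{\{t+1\notin J'\}}\le\Gamma_t+w_{t+1}1_{\{t+1\notin J'\}}.
\]
By \eqref{eq:hyp}, we must have $t+1\notin J'$, and we can lower $w_{t+1}$ to a nonnegative rational value at which \eqref{eq:p2} is an equality for this pair. The distance to its corner is now exactly $\rho$, which implies \eqref{eq:p1}. Each corner has an even number of nonzero coordinates, so distinct corners are at distance at least $2\rho$. The triangle inequality gives \eqref{eq:p2} for all other pairs.
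\end{IEEEproof}

\subsection{Relay processing}
Scale so that $r$, $\rho$ and all $w_k$ are integers. Put
\[
\mu=n-\nu=\sum_ke_k,\qquad\rho'=\min\{\rho,\mu\},\qquad r_p=n-\rho'.
\]
If $\mu>0$, then $\rho'>0$ by \eqref{eq:p1}. Let $C$ be a space of dimension $n$ whose basis is divided into chains $c_1,\dots,c_\ell$ of two kinds:
\begin{itemize}
\item \emph{complete chains}, of which exactly $w_k$ have length at least $k$;
\item $\rho'$ \emph{cut chains}, whose lengths sum to $\mu$ and differ by at most one.
\end{itemize}
Deleting the last vector of each cut chain gives a space $C_-$ of dimension $r_p$. Appending a vector $c_{\ell+1}$ to each cut chain gives a space $C_+$. On complete chains we set $c_{\ell+1}=0$. In the crossed case we also use an extra vector $c_0$ on each chain. The linear maps $c\mapsto c^+$ and $c\mapsto c^-$ send $c_k$ to $c_{k+1}$ and $c_{k-1}$, respectively.

Each chain is given vectors $x\in\mathbb Q^n$ and $y\in\mathbb Q^m$. They are unrestricted on cut chains, and satisfy $S^\ell x=0$ and $T^\ell y=0$ on complete chains. Define
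\begin{equation}
fc_k=S^{k-1}x,\qquad gc_k=\begin{cases}T^{k-1}y&\text{(straight)},\\T^{\ell-k}y&\text{(crossed)}.\end{cases}
\end{equation}
We choose all these vectors generically. We will see that $f$ is then invertible on $C$, and we set $\varphi=g\,(f|_C)^{-1}$.

To compute generic ranks, we use the noncommutative rank theorem \cite{FortinReutenauer,IQS}. Let $\mathcal B$ be a linear space of rational matrices with $M$ rows. The theorem states that, for some $K\ge1$, the maximal rank in $\mathcal B\otimes\mathbb Q^{K\times K}$ is
\begin{equation}\label{eq:nc}
K\min_\Lambda\,(M-\dim\Lambda+\dim\Lambda\mathcal B).
\end{equation}
Here $\Lambda$ ranges over spaces of row vectors, and $\Lambda\mathcal B$ is the span of all $\lambda B$ with $\lambda\in\Lambda$ and $B\in\mathcal B$.

Each matrix below consists of a row block $f\circ L$, a row block $g\circ L'$, or both, where $L$ and $L'$ are fixed maps that act chain by chain. Such a matrix is linear in the vectors $x,y$. Tensoring with $\mathbb Q^{K\times K}$ is the same as scaling and taking $K$ copies of every chain. After a common scaling, one generic choice therefore attains \eqref{eq:nc} for all our matrices at once, and we omit the factor $K$.

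We may multiply all $x$ by a polynomial in the unit shift, and all $y$ by another such polynomial. Enlarging $\Lambda$ to be invariant under these operations does not change $\Lambda\mathcal B$. So it suffices to consider spaces $\Lambda$ spanned by the top $i$ rows of the $f$ block and the top $i'$ rows of the $g$ block.

Put $t=\lceil i/a\rceil$, $z=\lfloor(n-i)/a\rfloor$ and $J=\{z+1,\dots,z+t\}$. Taking unit vectors for $x$ shows that the top $i$ rows of $f$ span a set of coordinate functionals. On a cut chain, these belong to the $c_k$ with $k\le t$. On a complete chain, $x$ is supported on the positions greater than $n-\ell a$, so the condition is $k\le\min\{t,\ell-z\}$. The complete chains thus contribute $w(J)$ functionals. Moreover,
\[
i\le\min\{ta,n-za\}=\sum_{k\in J}a_k=w(J)+e(J).
\]
The same holds for $g$, with an interval $J'$ of length $t'$. In the crossed case its coordinates are selected in the order $c_\ell,c_{\ell-1},\dots$.

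Suppose that the functionals of the two blocks are independent on the complete chains. Then
\begin{equation}\label{eq:master}
\rank\ge\min_{J,J'}\Big[M-e(J)-e'(J')+\sum_{\text{cut chains}}v\Big],
\end{equation}
where $v$ is the dimension spanned by the selected functionals on a cut chain. The intervals may be empty, and the interval of an absent block is empty.

\emph{Matrices with one block.} By \eqref{eq:p1},
\begin{equation}\label{eq:fbound}
e(J)\le\min\{t\rho',\mu\}=\sum_{\text{cut}}\min\{t,\ell\}.
\end{equation}
So \eqref{eq:master} shows that $f|_C$ has rank $n$, as claimed.

For $\sigma\in\{-1,0,1\}$, let $g_\sigma$ have the columns $T^{k-1}y$, with $1\le k\le\ell$ on complete chains and $1\le k\le\ell+\sigma$ on cut chains. We claim that, for every $J'$,
\begin{equation}\label{eq:gbound}
m-e'(J')+\sum_{\text{cut}}\min\{t',\ell+\sigma\}\ge\begin{cases}r_p,&\sigma=-1,\\r,&\sigma=0,\\2r-r_p,&\sigma=1.\end{cases}
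\end{equation}
The sum equals $\min\{t'\rho',\mu+\sigma\rho'\}$, and $e'(J')\le\min\{t'\rho,m-\nu\}$. If $\rho'=\rho$, the left side is therefore at least $\min\{m,n+\sigma\rho\}$. If $\rho'=\mu<\rho$, all cut chains have length one. The left side is then at least $\nu$, $\min\{m,n\}$ and $\min\{m,m-\rho+\mu,n+\mu\}$ for $\sigma=-1,0,1$, respectively. In both cases \eqref{eq:gbound} follows from $\rho\ge|n-m|$ and $2r-r_p=m-\rho+\rho'$. By \eqref{eq:master}, the right side of \eqref{eq:gbound} is a lower bound on $\rank g_\sigma$.

\emph{Matrices with two blocks.} In the straight case we need
\[
\Phi_1(c,c')=\big(fc,\;g(c+c')\big),\qquad c\in C_+,\ c'\in C_-.
\]
In the crossed case we need, for $c,c'\in C$ and $c''\in C_-$,
\begin{align*}
\Phi_2(c,c')&=\big(f(c'-c^+),\;g(c'-c^-)\big),\\
\Phi_3(c,c',c'')&=\big(f(c'-c^+),\;g(c-(c')^-+(c'')^+-(c'')^-)\big).
\end{align*}

\begin{lemma}\label{lem:two}
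Each of these matrices has generic rank at least $n+r$.
\end{lemma}
\begin{IEEEproof}
Complete chains occur only for $\Phi_1$. On them, the variable $c'$ makes the functionals of the two blocks independent, so \eqref{eq:master} applies.

On a cut chain, each block has an ordered list of $\ell+1$ functionals, and the first $t$ or $t'$ of them, respectively, are selected. We check that the linear relations among the two full lists are spanned by two relations with disjoint supports, each of which involves one of the last two members of each list.

For $\Phi_1$, the relations equate the $k$th members of the two lists for $k=\ell$ and $k=\ell+1$. For $\Phi_2$ and $\Phi_3$, let $p_k,p'_k,p''_k$ be the coordinates of $c,c',c''$, taken as zero outside their ranges. The list of $f$ is $\lambda_k=p'_k-p_{k-1}$ for $k=1,\dots,\ell+1$. The list of $g$, for $k=\ell,\dots,0$, is
\[
\kappa_k=p'_k-p_{k+1}\quad\text{for }\Phi_2,\qquad\kappa_k=-\lambda_{k+1}+p''_{k-1}-p''_{k+1}\quad\text{for }\Phi_3.
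\]
Comparing coefficients shows that the relations are spanned by $\sum\lambda_k=\sum\kappa_k$ for $\Phi_2$, and by $\sum(\kappa_k+\lambda_{k+1})=0$ for $\Phi_3$. In each relation, the sums run over all admissible $k$ of one parity. This completes the check.

The selected functionals therefore satisfy no relation if $\min\{t,t'\}<\ell$, at most one if $\min\{t,t'\}=\ell$, and two otherwise. Hence
\begin{equation}\label{eq:v}
v\ge\min\{t,\ell\}+\min\{t',\ell\}-1_{\{t=t'=\ell\}}.
\end{equation}
If the indicator vanishes on all cut chains, the bracket in \eqref{eq:master} is at least $n+r$, by \eqref{eq:fbound} and by \eqref{eq:gbound} with $\sigma=0$. Otherwise $t=t'\ge1$ and all cut lengths are within one of $t$, so the right side of \eqref{eq:v} equals $\ell+t-1$. In this case $\rho'=\rho$ or $t=1$, because $\rho'<\rho$ forces $\ell=1$. The bracket is then at least
\[
n+m-e(J)-e'(J')+\mu+(t-1)\rho\ge\mu+\nu+r=n+r,
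\]
where we used \eqref{eq:p2}.
\end{IEEEproof}

\subsection{Message splitting and decoding}
Each source sends $r_p$ private symbols in the subspace $\mathcal U=fC_-$. They are neutralized at the other destination. Indeed, for $c\in C_-$ we have $\Delta fc=gc^+-Tgc=0$ in the straight case, and $Dfc=gc-Tgc^+=0$ in the crossed case.

In the straight case, we temporarily replace $H_d=D$ by $H_d=\varphi$. In both cases we then have
\begin{equation}\label{eq:four}
\dim H_d\,\mathcal U\ge r_p,\quad\rank H_d\ge r,\quad\dim(H_d\,\mathcal U+\im H_c)\ge r,\quad\rank[H_d\;H_c]\ge2r-r_p.
\end{equation}
This follows from \eqref{eq:gbound} and Lemma~\ref{lem:two}, once the four quantities are identified.
\begin{itemize}
\item In the straight case, the first, second and fourth are the ranks of $g_{-1}$, $g_0$ and $g_1$. The kernel of $f$ on $C_+$ consists of the vectors $c'-c^+$ with $c,c'\in C$ and $fc'=Sfc$. The map $g$ sends such a vector to $\Delta fc$. So the third quantity is $\rank\Phi_1-n$.
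\item In the crossed case, $\Delta fc=(I-T^2)gc^+$ for $c\in C_-$. Also $[\Delta\;D]=[\varphi\;\,{-T\varphi}]\left[\begin{smallmatrix}S&I\\I&S\end{smallmatrix}\right]$. Since $S$ and $T$ are nilpotent, the first and fourth quantities are the ranks of $g_{-1}$ and $g_1$. Where the first block of $\Phi_2$ or $\Phi_3$ vanishes, the second equals $\Delta fc$ or $Dfc+\Delta fc''$, respectively. So the second and third quantities are $\rank\Phi_2-n$ and $\rank\Phi_3-n$.
\end{itemize}

Source $j$ also sends $r_c=(r-r_p)^+$ common symbols through a generic $n\times r_c$ matrix $F_j$. Adding $r_c$ generic vectors of a space $\mathcal F$ to a space $\mathcal E$ gives dimension $\min\{\dim\mathcal E+r_c,\dim(\mathcal E+\mathcal F)\}$. If $r_c>0$, this fact and \eqref{eq:four} give
\begin{equation}\label{eq:dec}
\rank\big[H_d|_{\mathcal U}\;\;H_dF_j\;\;H_cF_{\bar\jmath}\big]\ge\min\{r_p+2r_c,\;r+r_c,\;2r-r_p\}=r_p+2r_c.
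\end{equation}
So this matrix has full column rank. If $r_c=0$, the same holds by the first inequality in \eqref{eq:four}. Each destination can thus decode its private symbols and both sets of common symbols.

It remains to undo the replacement of $D$ by $\varphi$. Let $M_1=\operatorname{diag}(\varepsilon^{\lceil i/a\rceil})_{i\le n}$ and $M_2=\operatorname{diag}(\varepsilon^{\lceil i/b\rceil})_{i\le m}$. Then $M_1SM_1^{-1}=\varepsilon S$ and $M_2TM_2^{-1}=\varepsilon T$. Let the sources multiply by $M_1^{-1}$, the relays use $M_2^{-1}\varphi M_1$, and the destinations multiply by $M_2$. The true end-to-end matrices become $\varphi-\varepsilon^2T\varphi S$ and $\varepsilon\Delta$. Divide the last block of the matrix in \eqref{eq:dec} by $\varepsilon$. The result has full column rank at $\varepsilon=0$, and hence for all but finitely many $\varepsilon$. We fix such a rational $\varepsilon\ne0$.

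We have obtained a rational linear scheme that delivers at least $r=d^*/2$ symbols to each destination. It remains valid over $\mathbb F_p$ for every sufficiently large prime $p$.

\subsection{Encoding for the Gaussian network}\label{sec:gauss}
We emulate \eqref{eq:LD} with layers of scalar lattice symbols, in the manner of \cite{JafarVishwanath,GCS}. Fix a small $\gamma>0$ and a prime $p$ between $Q^\gamma/(2\log Q)$ and $Q^\gamma/\log Q$. We describe the first hop. The second is treated in the same way, with the same $p$.

Source $j$ sends $X_j=\sum_{k=1}^{\hat n}\omega_{j,k}x_{j,k}$ with $x_{j,k}\in\{0,\dots,p-1\}$. The weights satisfy the alignment condition
\begin{equation}\label{eq:align}
h_{jj}\,\omega_{j,k+\hat a}=h_{j\bar\jmath}\,Q^{-a}\omega_{\bar\jmath,k}.
\end{equation}
With symbols outside their range taken as zero, relay $j$ receives
\begin{equation}\label{eq:layers}
V_j=h_{jj}\sum_{k=1}^{\hat n+\hat a}\omega_{j,k}\,(x_{j,k}+x_{\bar\jmath,k-\hat a})+Q^{-n}Z_j.
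\end{equation}

If $a>0$, take $\hat a=\lfloor a/\gamma\rfloor$, $\gamma_1=a/\hat a\ge\gamma$ and $\hat n=\lfloor n/\gamma_1\rfloor$. Put $\omega_{j,k}=\sqrt{\log Q}\,Q^{-k\gamma_1}$ for $k\le\hat a$. By \eqref{eq:align}, this formula holds for all $k$ up to nonzero constant factors. The power constraint is therefore met for large $P$. Moreover, $p\,|\omega_{j,k+1}/\omega_{j,k}|\to0$ and $Q^n|\omega_{j,\hat n}|\to\infty$. Successive rounding thus recovers the first $\hat n$ integer sums in \eqref{eq:layers}, with error probability tending to zero uniformly in the symbols.

If $a=0$, we use real interference alignment \cite{Motahari,Gou}. Take $\hat a=1$, $\hat n=\lfloor n/\gamma\rfloor-2$ and $\theta=|h_{12}h_{21}/(h_{11}h_{22})|^{1/2}$. Let $\omega_{1,1}$ be a small constant times $1/p$, so that the power constraints hold, and let $\omega_{2,1}=\theta|h_{11}/h_{12}|\,\omega_{1,1}$. Then \eqref{eq:align} gives $\omega_{j,k}=\pm\theta^{k-1}\omega_{j,1}$. By Sprind\v zuk's theorem \cite{Sprindzuk}, for almost every $\theta$ there is a $c>0$ such that $|q(\theta)|\ge cH^{-\hat n-1}$ for all nonzero integer polynomials $q$ of degree at most $\hat n$ and height at most $H$. The minimum distance in \eqref{eq:layers} is thus at least a constant times $p^{-\hat n-2}$. Since $Q^np^{-\hat n-2}\to\infty$, the sums are again recovered.

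Reducing the sums modulo $p$ yields the LD network with parameters $(\hat n,\hat a,\hat m,\hat b)$. These do not depend on $P$. The LD scheme therefore uses a fixed number of channel uses and a fixed relay delay, and its error probability vanishes as $P\to\infty$. Independent random outer codes with uniform symbols then achieve its rates up to a factor $1-o(1)$. Since $\log p/\log Q\to\gamma$ and $d^*$ is homogeneous, each user achieves $\frac12d^*(\gamma\hat n,\gamma\hat a,\gamma\hat m,\gamma\hat b)$ GDoF.

Let $\gamma\to0$ along a sequence. The four arguments tend to $(n,a,m,b)$. Suppose first that $ab>0$. For $t\ge\max\{n/a,m/b\}$, the right side of \eqref{eq:b2} is at least $2\min\{n,m\}$ in the straight case, and it increases with $t$ in the crossed case. So $d^*$ is locally a minimum of finitely many continuous functions, and the limit is $d^*/2$.

For the remaining case, note that $\delta\le a+b$ and $\Gamma_t\le t(a+b)$ always hold. They imply
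\[
d^*\ge\min\{2n,\;2m,\;n+m-a-b\}.
\]
The right side is continuous and equals $d^*$ when $ab=0$. This completes the proof of Lemma~\ref{lem:ach}.

\section{Discussion}\label{sec:discussion}
To see how the two hops interact, take $n=m=1$. In the straight network with $a=b$, every chain of the first hop fits a chain of the second. All interference is neutralized and $d=2$, however harmful each hop would be on its own.

Now take $a=1/K$ and $b=1/(K+1)$ with an integer $K\ge2$. The interference exponents differ by only $1/(K(K+1))$, yet \eqref{eq:dstar} gives
\[
d=2-\frac1{K+1}.
\]
The loss is $K$ times the difference of the exponents. The reason is that the second hop has one layer more than the first. Complete chains cannot fill this layer, so it has to be served by cut chains, and each cut removes one neutralized symbol. Hence $d$ is not Lipschitz in the exponents, and no finite family of linear bounds describes it.

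Algebraically, $a_k$ and $b_k$ count the Jordan blocks of $S$ and $T$ of size at least $k$. The straight case of \eqref{eq:b1} is thus an entropic counterpart of the interlacing of invariant factors under low-rank perturbations \cite{Thompson}. It holds for arbitrary nonlinear codes.

The bounds \eqref{eq:b2} account for a second effect. When a cut chain has exactly the critical length in \eqref{eq:v}, one dimension is lost at the destination. Every $t$ is needed. The straight network with $a=2b=1/t$ has $d=2-1/(2t-1)$, and the crossed network with $a=b=1/t$ has $d=2-2/(2t-1)$. In both networks the $t$th bound is strictly tighter than all the others. The length of alignment chains plays a related role in the three-user multi-antenna IC \cite{Chains}.

\section{Conclusion}\label{sec:conclusion}
We determined the sum GDoF of the two-hop IC with symmetric hops for all link strengths. Layered neutralization with computed lattice sums, combined with common messages, meets upper bounds obtained from a chain of copies of the network. The full GDoF region, the network with eight unrelated strength exponents, and a constant-gap approximation are not settled here.

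\end{document}
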